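\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\makeatletter
\@addtoreset{thm}{section}
\makeatother
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Discr}{Discr}
\DeclareMathOperator{\Prod}{Prod}

\begin{document}

\title[A short proof of the Burde--Moens theorem]
{A short proof of the Burde--Moens theorem on fixed-point-free automorphisms satisfying an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burde and Moens have shown that a finite group is nilpotent of class at most $d^{2^d}$ if it has a
fixed-point-free automorphism with an irreducible ordered identity $f(x)$ of degree $d$, and if its order
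is coprime to a certain integer $\iota(f)$. We give a short proof of this result and of the two general
theorems behind it, keeping their hypotheses, invariants and bounds. The class is bounded by a single
induction over graded subrings, which needs neither a solvability theorem nor a rearrangement of long
commutators. Apart from elementary facts, we quote only Thompson's normal $p$-complement theorem.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a group is called fixed-point-free if it moves every non-trivial element. By a theorem
of Thompson \cite{Thompson1959}, a finite group with such an automorphism of prime order $p$ is nilpotent.
Its class was bounded in terms of $p$ by Higman \cite{Higman}, and an explicit bound was supplied by
Kreknin and Kostrikin \cite{Kreknin,KK}. Building on \cite{MoensId}, Burde and Moens \cite{BM} regard these
results as the case $f(x)=1+x+\cdots+x^{p-1}$ of a statement about all irreducible polynomials. They obtain
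it as a corollary of two theorems.

\begin{cor}[{\cite[Corollary 1.0.1]{BM}}]\label{cor:main}
Let $f(x)=a_0+a_1x+\cdots+a_dx^d$ be irreducible in $\Z[x]$. Then the integer $\iota(f)$ of
Definition~\ref{def:iota} is non-zero. If a finite group $G$ of order coprime to $\iota(f)$ has a
fixed-point-free automorphism $\alpha$ with
\[
g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all }g\in G,
\]
then $G$ is nilpotent and its class does not exceed $d^{2^d}$.
\end{cor}

The purpose of this paper is to give a simpler proof of both theorems and of the corollary. We take the
terminology and the invariants from \cite{BM}, but we use none of the results proved there.

\subsection{Identities of endomorphisms}

\begin{defi}
Let $\gamma$ be an endomorphism of a group $G$. For $f(x)=\sum a_ix^i\in\Z[x]$ and $g\in G$, write
$f(\gamma)g:=g^{a_0}\gamma(g)^{a_1}\gamma^2(g)^{a_2}\cdots$. We call $f$ an \emph{ordered identity} of
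$\gamma$ if $f(\gamma)g=1$ for all $g$. We call it an \emph{identity} of $\gamma$ if, for some decomposition
$f=f_1+\cdots+f_k$ in $\Z[x]$, we have $(f_1(\gamma)g)\cdots(f_k(\gamma)g)=1$ for all $g$.
\end{defi}

Two evident properties will suffice. Identities pass to invariant subgroups and to quotients by invariant
normal subgroups. On an abelian group, an identity $f$ says that the endomorphism $f(\gamma)$ is zero.

\subsection{Main results}

\begin{defi}
The \emph{powerful} polynomials are those that lie in $\Z[x^n]$ for some $n\geqslant2$.
\end{defi}

\begin{thm}[{Nilpotency; \cite[Theorem 1.2.2]{BM}}]\label{thm:nilp}
Suppose that every powerful divisor of $f(x)\in\Z[x]$ is constant. Then the integer $\iota_1(f)$ of
Definition~\ref{def:iota1} is non-zero. If a finite group $G$ of order coprime to $\iota_1(f)$ has a
fixed-point-free automorphism $\alpha$ with identity $f$, then $G$ is nilpotent.
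\end{thm}

\begin{defi}
A set $X\subseteq\C^\times$ is \emph{arithmetically-free} if there are no $\lambda,\mu\in X$ such that
$\mu\lambda^n\in X$ for all $n\geqslant0$. In particular, such a set does not contain $1$.
\end{defi}

\begin{thm}[{Bounded class; \cite[Theorem 1.2.4]{BM}}]\label{thm:class}
Suppose that the set $X$ of complex roots of $f(x)\in\Z[x]$ is an arithmetically-free subset of
$\C^\times$. Then the number $\iota_2(f)$ of Definition~\ref{def:iota2} is a non-zero integer. Let $G$ be a
nilpotent group whose finite subgroups all have order coprime to $\iota_2(f)$. If $f$ is an identity of an
endomorphism of $G$, then $G$ has class at most $|X|^{2^{|X|}}$.
\end{thm}

\subsection{Remarks}

Our proof differs from the earlier ones in three places.

The main difference concerns graded Lie rings. The proofs of the bound $|X|^{2^{|X|}}$ in \cite{MoensI} and
\cite[Section 6.2]{BM} follow Kreknin and Kostrikin \cite{KK} and have two stages. The first is the
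solvability theorem of Kreknin \cite{Kreknin} and Shalev \cite{Shalev}, which those papers quote. The second
converts derived length into class by permuting the entries of long commutators; in \cite{BM} it also needs
a growth lemma for sets of partial products. (Higman's method, extended in \cite{MoensII}, gives a much
larger bound.) We replace both stages by the single induction of Theorem~\ref{thm:grading}. The ordering of
$X$ and the double use of the induction hypothesis are Kreknin's ideas, in Shalev's version. What we add is
to run that induction on the nilpotency index with which a subring \emph{acts} on the whole ring, and to
shrink only one homogeneous component at a time. The whole second stage then reduces to
Lemma~\ref{lem:engel}, a step familiar from the proof of the Engel--Jacobson theorem
\cite[Chapter II]{Jacobson}. We do not optimize the exponent, which is about twice that of
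\cite[Corollary 3.9]{MoensI}.

Next, we invert $\iota_2(f)$ before adjoining the roots of $f$. The ordinary decomposition into generalized
eigenspaces is then a grading, and the embedding theorem \cite[Theorem 6.1.2]{BM} is not needed.

Finally, our proof of Theorem~\ref{thm:nilp} begins with Thompson's reduction \cite{Thompson1959} and ends
with Higman's eigenspace argument \cite{Higman}, as adapted in \cite{MoensId,BM}. The analysis of the
Fitting series that joins the two in \cite[Theorem 5.0.2]{BM} can be omitted, because a single eigenvector
of the centre of $G/\mathrm{C}_G(V)$, for a minimal invariant normal subgroup $V$, gives the contradiction.

\subsection{Overview}

Section~\ref{sec:prelim} states the quoted results and Section~\ref{sec:inv} treats the invariants.
Theorem~\ref{thm:nilp} is proved in Section~\ref{sec:nilp}. Section~\ref{sec:lie} contains the work on Lie
rings, from which Theorem~\ref{thm:class} follows in Section~\ref{sec:class}. In Section~\ref{sec:cor} we
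deduce Corollary~\ref{cor:main}. As a supplement, we show there that its bound can be lowered to $2^d-1$
unless $\pm f$ is cyclotomic.

\section{Preliminaries}\label{sec:prelim}

\begin{lem}[{\cite[10.1.1--10.1.3]{Gorenstein}}]\label{lem:fpf}
Let $\alpha$ be a fixed-point-free automorphism of a finite group $G$.
\begin{itemize}
\item[(a)] Every element of $G$ has the form $g^{-1}\alpha(g)$.
\item[(b)] For each prime $p$, some Sylow $p$-subgroup of $G$ is $\alpha$-invariant.
\item[(c)] If $N$ is an $\alpha$-invariant normal subgroup, then $\alpha$ is fixed-point-free on $G/N$.
\end{itemize}
\end{lem}

The next theorem is our only deep ingredient. A version of it is used for the same purpose in
\cite{Thompson1959} and \cite{BM}.

\begin{thm}[{Thompson \cite{Thompson1964}; \cite[Theorem 6.23]{Isaacs}}]\label{thm:thompson}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, with $p$ odd. If $\mathrm{N}_G(Q)$ has a normal
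$p$-complement for every characteristic subgroup $Q\ne1$ of $P$, then so does $G$.
\end{thm}

We write $\Gamma_i$ for the terms of the lower central series of a group or Lie ring. A Lie ring $L$ is
\emph{graded with support in} $X\subseteq\C^\times$ if $L=\bigoplus_{\lambda\in\C^\times}L_\lambda$, where
$[L_\lambda,L_\mu]\subseteq L_{\lambda\mu}$ and $L_\lambda=0$ for $\lambda\notin X$. A subring $H$ is
\emph{graded} if it is the sum of its components $H_\lambda:=H\cap L_\lambda$.

\section{The invariants and their properties}\label{sec:inv}

\subsection{\texorpdfstring{The invariant $\iota_1$}{The first invariant}}

\begin{defi}\label{def:iota1}
Let $0\ne f(x)\in\Z[x]$, and let $\overline f$ be obtained from $f$ by removing all factors $x$ and $x-1$.
For $0\leqslant j<n$, let $\overline f_{n,j}$ be the sum of the terms of $\overline f$ whose degree is
congruent to $j$ modulo $n$. Let $I_n$ be the ideal $(\overline f_{n,0},\ldots,\overline f_{n,n-1})$ of
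$\Z[x]$. Then $\iota_1(f)$ is the non-negative generator of $\Z\cap\bigcap_{n\geqslant2}I_n$.
\end{defi}

\begin{prop}\label{prop:iota1}
If every powerful divisor of $f$ is constant, then $\iota_1(f)\ne0$.
\end{prop}

\begin{proof}
The ideals $I_n$ with $n>\deg f$ coincide, so it is enough to show that $\Z\cap I_n\ne0$ for each
$n\geqslant2$. If this fails, then the polynomials $\overline f_{n,j}(x)=x^jF_j(x^n)$ have a common complex
root $\lambda$. It is a root of $\overline f$, so it is algebraic and non-zero. By Gauss' lemma, the primitive
minimal polynomial $u\in\Z[x]$ of $\lambda^n$ divides every $F_j$. Then $u(x^n)$ is a non-constant powerful
divisor of $f$.
\end{proof}

\subsection{\texorpdfstring{The invariant $\iota_2$}{The second invariant}}

We only need this invariant when $f(0)f(1)\ne0$, and we assume this here. Write
$f(x)=a\prod_{\lambda\in X}(x-\lambda)^{m_\lambda}$, where $X$ is the set of roots, and put $d:=\deg f$.

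\begin{defi}\label{def:iota2}
If $d=0$, then $\iota_2(f):=a^3$. Otherwise $\iota_2(f):=\Discr_\ast(f)\cdot\Prod(f)$, where
\[
\Discr_\ast(f):=a^{1+2d^2}(m-1)!\prod_{\lambda\ne\mu}(\lambda-\mu)^m,\qquad
\Prod(f):=a^{2d^3}\prod_{\lambda\mu\notin X}f(\lambda\mu).
\]
Here $m$ is the largest $m_\lambda$, and the products run over pairs $(\lambda,\mu)\in X\times X$.
\end{defi}

\begin{prop}\label{prop:iota2}
The number $\iota_2(f)$ is a non-zero integer. Put $S:=\Z[1/\iota_2(f)]$, and let $R$ be the subring of $\C$
generated by $S$ and $X$.
\begin{itemize}
\item[(a)] For $\lambda,\mu\in X$, each of $a$, $\lambda-\mu$, $f(\lambda\mu)$ is zero or a unit of $R$.
\item[(b)] $R$ is a free $S$-module of finite, positive rank.
\end{itemize}
\end{prop}

\begin{proof}
The case $d=0$ is clear, so let $d>0$. By Gauss' lemma, $a\prod_{\lambda\in X}(x-\lambda)$ lies in $\Z[x]$.
Its discriminant $\pm a^{2|X|-2}\prod_{\lambda\ne\mu}(\lambda-\mu)$ is therefore an integer. Since
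$m(2|X|-2)\leqslant2d^2$, so is $\Discr_\ast(f)$. The numbers $a\lambda$, and hence the numbers
$a^{2d}f(\lambda\mu)$, are algebraic integers. There are at most $d^2$ pairs $(\lambda,\mu)$, so $\Prod(f)$
is an algebraic integer. It is Galois-invariant, so it lies in $\Z$. No factor of $\iota_2(f)$ is zero.

(a) The factors in Definition~\ref{def:iota2} lie in $R$, and their product is a unit.

(b) As $a$ divides $\iota_2(f)$ in $\Z$ by the computation above, the roots of $f$ are integral over $S$. So
$R$ is a non-zero, finitely generated, torsion-free module over the principal ideal domain $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nilp}}\label{sec:nilp}

By Proposition~\ref{prop:iota1}, we have $\iota_1(f)\ne0$. Let $G$ be a counterexample of least order. Every
proper $\alpha$-invariant subgroup of $G$ is nilpotent. By Lemma~\ref{lem:fpf}(c), so is every quotient by a
non-trivial $\alpha$-invariant normal subgroup.

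Suppose first that the Fitting subgroup $F(G)$ is trivial. Choose an odd prime $p$ dividing $|G|$ and an
$\alpha$-invariant Sylow $p$-subgroup $P$. For every characteristic subgroup $Q\ne1$ of $P$, the normalizer
$\mathrm{N}_G(Q)$ is proper and $\alpha$-invariant, hence nilpotent. By Theorem~\ref{thm:thompson}, $G$ has
a normal $p$-complement. This is proper and characteristic, hence nilpotent, hence trivial. So $G=P$, which is
absurd.

We may therefore choose a minimal non-trivial $\alpha$-invariant normal subgroup $V$ of $G$ inside $F(G)$. It
is an elementary abelian $q$-group for some prime $q$. Since $G/V$ is nilpotent and $G$ is not,
$G/\mathrm{C}_G(V)$ is a non-trivial nilpotent group. Let $T\ne1$ be its centre. Then $\mathrm{C}_V(T)$ is
normal in $G$, $\alpha$-invariant and properly contained in $V$, so it is trivial. Hence $T$ fixes no
non-zero vector of $W:=\overline{\F}_q\otimes_{\F_q}V$. As $T$ is abelian, it has a common eigenvector
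$v\ne0$ in $W$, and the corresponding character $\chi\colon T\to\overline{\F}_q^{\times}$ is non-trivial.

Let $A$ be the linear map that $\alpha$ induces on $W$. Then $A^iv$ is a common eigenvector of $T$ with
character $\chi\circ\alpha^{-i}$. By Lemma~\ref{lem:fpf}, every element of $T$ has the form
$t^{-1}\alpha(t)$ with $t\in T$, so $\chi\circ\alpha\ne\chi$. The orbit of $\chi$ under
$\langle\alpha\rangle$ thus has some length $n\geqslant2$. Since $f(A)=0$, and $A$ and $A-1$ are invertible,
\[
0=\overline f(A)v=\overline f_{n,0}(A)v+\cdots+\overline f_{n,n-1}(A)v.
\]
The summands lie in the eigenspaces of the $n$ distinct characters $\chi\circ\alpha^{-j}$, so they all
vanish. Since $\iota_1(f)\in I_n$, we obtain $\iota_1(f)v=0$. Hence $q$ divides both $\iota_1(f)$ and $|G|$,
a contradiction. \qed

\section{Auxiliary theorems for Lie rings}\label{sec:lie}

\subsection{A decomposition theorem}

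\begin{thm}\label{thm:decomp}
Let $f$, $X$ and $R$ be as in Proposition~\ref{prop:iota2}. If a Lie algebra $L$ over $R$ has an endomorphism
$\gamma$ with $f(\gamma)=0$, then $L$ is graded with support in $X$.
\end{thm}

\begin{proof}
For $\lambda\in X$, let $L_\lambda$ consist of the elements killed by some power of $\gamma-\lambda$. By
Proposition~\ref{prop:iota2}(a), the leading coefficient $a$ is a unit and the ideals $(x-\lambda)$ of $R[x]$
are pairwise comaximal. So $L=\bigoplus_{\lambda\in X}L_\lambda$ by the Chinese remainder theorem, and
$(\gamma-\lambda)^{m_\lambda}L_\lambda=0$. On $L_\lambda\otimes_RL_\mu$, the operator
\[
\gamma\otimes\gamma-\lambda\mu=(\gamma-\lambda)\otimes\gamma+\lambda\otimes(\gamma-\mu)
\]
is a sum of two commuting nilpotent operators. Hence a power of $\gamma-\lambda\mu$ kills
$[L_\lambda,L_\mu]$. If $\lambda\mu\in X$, this says that $[L_\lambda,L_\mu]\subseteq L_{\lambda\mu}$. If
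$\lambda\mu\notin X$, then $\gamma-\lambda\mu$ divides the unit $f(\gamma)-f(\lambda\mu)=-f(\lambda\mu)$ in
$R[\gamma]$. It is then invertible, and $[L_\lambda,L_\mu]=0$.
\end{proof}

\subsection{A grading theorem}

\begin{thm}\label{thm:grading}
Let $X\subseteq\C^\times$ be an arithmetically-free set with $l\geqslant1$ elements. If a Lie ring $L$ is
graded with support in $X$, then $L$ is nilpotent of class at most $l^{2^l-1}$.
\end{thm}

Fix $X$ and $L$. For additive subgroups $M,H$ of $L$, we write $[M,{}_nH]$ for the left-normed product
$[M,H,\ldots,H]$ with $n$ copies of $H$, and we put
\[
e(H):=\inf\{n\geqslant0\mid[L,{}_nH]=0\}\in\Z_{\geqslant0}\cup\{\infty\}.
\]
The function $e$ is monotone, $e(0)\leqslant1$, and $e(L)$ is the class of $L$.

\begin{lem}\label{lem:engel}
Let $J$ be a graded subring of $L$ and let $I$ be an ideal of $J$. If $J=I+J_\lambda$ for some
$\lambda\in X$, then $e(J)\leqslant l\cdot e(I)$.
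\end{lem}

\begin{proof}
We have $[L,{}_lL_\lambda]=0$. Otherwise $\mu,\mu\lambda,\ldots,\mu\lambda^l\in X$ for some $\mu$; two of these
coincide, and so $\mu\lambda^n\in X$ for all $n\geqslant0$.

By the Jacobi identity, the groups $M_i:=[L,{}_iI]$ satisfy $[M_i,J]\subseteq M_i$. Expand $[M_i,{}_lJ]$ using
$J=I+J_\lambda$. The terms that contain a factor $I$ lie in $M_{i+1}$, and the remaining term is zero. So
$[M_i,{}_lJ]\subseteq M_{i+1}$ for all $i\geqslant0$.
\end{proof}

\begin{lem}[{cf.\ Kreknin \cite{Kreknin}; Shalev \cite{Shalev}}]\label{lem:order}
There is a total order on $X$ such that, whenever $\lambda,\mu,\nu\in X$ and $\lambda=\mu\nu$, the factors
$\mu$ and $\nu$ are either both smaller or both larger than $\lambda$.
\end{lem}

\begin{proof}
Order the group $(\C,+)$ lexicographically, comparing imaginary parts first. Each
$\lambda\in\C^\times\setminus\{1\}$ has exactly one logarithm with $0<\log\lambda<2\pi i$, and we order $X$ by
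these logarithms. If $\lambda=\mu\nu$, then $\log\mu+\log\nu$ equals $\log\lambda$ or $\log\lambda+2\pi i$. In
the first case $\mu,\nu<\lambda$, and in the second case $\mu,\nu>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grading}]
List $X$ in this order as $\lambda_1<\cdots<\lambda_l$. For a graded subring $H$ of $L$ and
$0\leqslant k\leqslant l$, let $H^{[k]}$ be the graded subring generated by the components $H_{\lambda_j}$
with $j>k$. Thus $H^{[0]}=H$ and $H^{[l]}=0$. We show by induction on $k$ that
\[
e(H)\leqslant l^{2^k-1}\cdot e(H^{[k]})\qquad\text{for every graded subring }H.
\]
The case $k=0$ is trivial, and the case $k=l$, $H=L$ gives the theorem.

Let $k\geqslant1$ and put
\[
\lambda:=\lambda_k,\qquad J:=H^{[k-1]},\qquad I:=[J,J]+\sum_{\mu\ne\lambda}J_\mu.
\]
Then $I$ is a graded ideal of $J$, and $J=I+J_\lambda$. Now $[J,J]$ is spanned by the left-normed products of
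two or more generators of $J$. Hence $I_\lambda=[J,J]_\lambda$ is spanned by brackets $[u,v]$ with
$u\in H_\mu$ and $v\in H_\nu$, where $\mu,\nu\in X$, $\mu\nu=\lambda$ and $\nu\geqslant\lambda$. By
Lemma~\ref{lem:order}, both $\mu$ and $\nu$ are larger than $\lambda$, so $I_\lambda\subseteq H^{[k]}$. The
components $I_{\lambda_j}$ with $j>k$ lie in $H^{[k]}$ by definition. Therefore
$I^{[k-1]}\subseteq H^{[k]}$.

Put $C:=l^{2^{k-1}-1}$. We apply in turn the induction hypothesis for $H$, Lemma~\ref{lem:engel}, the
induction hypothesis for $I$, and the last inclusion:
\[
e(H)\leqslant C\,e(J)\leqslant lC\,e(I)\leqslant lC^2\,e(I^{[k-1]})\leqslant l^{2^k-1}\,e(H^{[k]}).
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

Since $0,1\notin X$, Proposition~\ref{prop:iota2} applies; let $S$ and $R$ be the rings defined there. We may
assume that $G$ has class $c\geqslant1$. Take the Lie ring associated with the lower central series of $G$
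(see \cite[Section 3.2]{Khukhro}) and extend its scalars to $R$:
\[
L:=\bigoplus_{i=1}^cR\otimes_{\Z}\bigl(\Gamma_i(G)/\Gamma_{i+1}(G)\bigr).
\]
By Proposition~\ref{prop:iota2}(b), the group $\Gamma_c(L)=R\otimes_{\Z}\Gamma_c(G)$ contains a copy of
$S\otimes_{\Z}\Gamma_c(G)$. The latter contains $\Gamma_c(G)$, because $G$ has no element of prime order
dividing $\iota_2(f)$. So $\Gamma_c(L)\ne0$.

The given endomorphism of $G$ induces an endomorphism $\gamma$ of $L$, and $f(\gamma)=0$ since the lower
central factors are abelian. By Theorem~\ref{thm:decomp}, $L$ is graded with support in $X$. In particular
$X$ is not empty, and Theorem~\ref{thm:grading} gives $c\leqslant|X|^{2^{|X|}-1}\leqslant|X|^{2^{|X|}}$. \qed

\section{Proof of the corollary}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{defi}\label{def:iota}
Let $f$ be irreducible in $\Z[x]$. Put $\iota(f):=1$ if $f$ is $\pm x$ or $\pm(x-1)$, and $\iota(f):=f$ if $f$
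is constant. In all other cases, write $f(x)=h(x^r)$ with $h\in\Z[x]$ and $r$ as large as possible, and put
$\iota(f):=h(1)\,\iota_1(h)\,\iota_2(f)$.
\end{defi}

If $f$ is $\pm x$, $\pm(x-1)$ or a constant $a_0$, then the identity reads $\alpha(g)=1$, $\alpha(g)=g$ or
$g^{a_0}=1$, and the hypotheses force $G=1$. In the other cases, $f(0)\ne0$ and $f(1)=h(1)\ne0$.

The polynomial $h$ is irreducible and not powerful, so its powerful divisors are constant. Hence $\iota(f)$ is
a non-zero integer by Propositions~\ref{prop:iota1} and \ref{prop:iota2}. Moreover, $h$ is an ordered identity
of $\alpha^r$. A fixed point $g$ of $\alpha^r$ therefore satisfies $g^{h(1)}=1$, and so $g=1$.
Theorem~\ref{thm:nilp}, applied to $\alpha^r$ and $h$, shows that $G$ is nilpotent.

By Theorem~\ref{thm:class}, it remains to check that the set $X$ of the $d$ roots of $f$ is
arithmetically-free. Suppose that $\lambda\in X$ and that $\mu\lambda^n\in X$ for all $n\geqslant0$. Then
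$\lambda$ is a root of unity, and its Galois conjugate $\mu$ is a power of $\lambda$. So $1\in X$, contrary to
$f(1)\ne0$. \qed

\subsection{A sharper bound}

The following supplement is not needed for the results above. Its proof combines a standard highest-weight
argument with a recursion like those of Higman \cite{HigmanNagata} and Kegel \cite{Kegel} for associative
rings.

\begin{prop}
If $X$ contains no root of unity, then the bounds in Theorems~\ref{thm:grading} and \ref{thm:class} can be
replaced by $2^{|X|}-1$. In particular, the group in Corollary~\ref{cor:main} has class at most $2^d-1$ unless
$\pm f$ is cyclotomic.
\end{prop}

\begin{proof}
It suffices to treat Theorem~\ref{thm:grading}. Some homomorphism $\langle X\rangle\to\Z$ is non-zero on every
element of $X$. It gives $L$ a $\Z$-grading with at most $|X|$ non-zero components, in which $L$ is the sum of
its positive part $L_+$ and its negative part $L_-$. We show that a $\Z$-graded right $L$-module $M$ with at
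most $s$ non-zero components is killed by every product of $2^s-1$ elements of $L$; then we take $M=L$.

This is clear for $M=0$. Otherwise let $M_t$ be the non-zero component of highest degree, and let $N$ be the
graded submodule spanned by the images of $M_t$ under all non-empty products. By the rule $yz=zy+[y,z]$, such
a product is a sum of non-empty products in which the factors from $L_+$ precede those from $L_-$. Since
$M_tL_+=0$, it follows that $N$ lies in degrees less than $t$. So $M/(M_t+N)$ and $N$ have at most $s-1$
non-zero components each, while $(M_t+N)L\subseteq N$. By induction, $M$ is killed by every product of length
$(2^{s-1}-1)+1+(2^{s-1}-1)=2^s-1$.
\end{proof}

\end{document}
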